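\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\con}{\mathrm{con}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[The analytic constructible de Rham theorem]{The analytic constructible de Rham theorem for globally subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

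\begin{abstract}
Constructible differential forms of class $C^q$ compute the singular cohomology of a globally subanalytic manifold when $q$ is finite. This theorem of Huber, Kaiser and Oswal rests on partitions of unity, and their work leaves the classes $C^\infty$ and $C^\omega$ open. We settle these cases. For every globally subanalytic real analytic manifold, not assumed to be compact or embedded in a Euclidean space, the inclusion of the real analytic constructible forms into the smooth forms is a quasi-isomorphism. Arbitrary local coefficients of finite rank are allowed. Consequently, these forms model the real homotopy type and describe all unipotent representations of the fundamental group. The main step is the solution of the additive Cousin problem within the class of constructible functions.
\end{abstract}

\maketitle

\section{Introduction}

We establish the de Rham theorem for real analytic constructible differential forms.

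Globally subanalytic sets and maps are those definable in the o-minimal structure $\R_{\mathrm{an}}$; see \cite{DM96}. They have strong finiteness properties, but they are too few for de Rham theory. For instance, the form $dx/x$ on $(0,1)$ has no globally subanalytic primitive. Cluckers and Miller \cite{CM} showed that adjoining logarithms produces a class which is stable under parametric integration. Its members are called \emph{constructible} functions.

Huber, Kaiser and Oswal \cite{HKO} introduced the de Rham complex of constructible forms of class $C^q$ for $q\in\{0,1,\dots,\infty,\omega\}$. They proved that it computes singular cohomology for finite $q$. A constructible $C^\infty$ function is real analytic, so the two remaining cases coincide, and there are no partitions of unity in that class. As explained in \cite[Introduction]{HKO}, the proof of the Mayer--Vietoris property then breaks down. The classical substitute is the theory of coherent sheaves on Stein manifolds \cite{Ca,Gr}, which was not available for constructible functions.

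Two results in the analytic case are recorded in \cite{HKO}. The de Rham theorem holds for compact manifolds, since every analytic form on such a manifold is globally subanalytic. In general, singular cohomology is the \emph{hypercohomology} of the complex of sheaves of analytic constructible forms. The latter statement provides neither a global form representing a given class nor a global primitive of an exact form.

In this article we obtain both, for every globally subanalytic real analytic manifold in the sense of \cite{HKO}; see Theorem \ref{thm:main}. The missing Mayer--Vietoris property is Theorem \ref{thm:MV}, which holds for all globally subanalytic analytic vector bundles. Such a result is not a formal consequence of tameness. For Nash functions, the additive Cousin problem fails already on the real line \cite{Hu}. There are also abstract Nash manifolds which have no Nash embedding in a Euclidean space \cite{Sh}. Our manifolds are given by finite atlases, and no analytic embedding is used.

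The proof of Theorem \ref{thm:MV} has a local part and a global part. In a chart, we write an analytic constructible function as a Bochner--Martinelli potential and cut its density into two pieces. Gluing the local solutions calls for an infinite iteration, and limits of constructible functions are in general not constructible. We therefore reduce the gluing problem to one whose data are holomorphic functions on a fixed polydisc. The iteration is carried out on those data. Its limit is a restricted analytic function, and the solution is recovered by integrating this function against a constructible kernel.

Several ingredients are adapted from earlier work. Kaiser \cite{K16} proved that analytic globally subanalytic functions have globally subanalytic holomorphic extensions, and the use of the preparation theorem for this purpose comes from his work. We give a full proof of the constructible version that we need. The sheaf of singularities in Section \ref{sect:global} is modelled on hyperfunctions modulo analytic functions \cite{SKK}. The final step is a variant of the compactness argument of Cartan and Serre \cite{CS}. We also rely on the approximation theorem of A.~Valette and G.~Valette \cite{VV}.

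Tame models of the de Rham algebra play a role in the study of configuration spaces; see \cite{HLTV,LYZ}. The model obtained here consists of real analytic forms, and it may be useful in that context.

\section{The main results}\label{sect:results}

Throughout, \emph{definable} means globally subanalytic and \emph{analytic} means real analytic.

\begin{defn}
A function on a definable set is \emph{constructible} if it is a finite sum of finite products of definable functions and logarithms of positive definable functions. A function with values in $\C$ or $\C^k$ is constructible if its real components are. No continuity is required.
\end{defn}

\begin{defn}[{\cite[Section 1]{HKO}}]
A \emph{definable manifold} is a Hausdorff space with a finite atlas whose charts take values in definable open subsets of $\R^n$ and whose transition maps are definable and analytic.
\end{defn}

Definable subsets and constructible functions on such a manifold $X$ are defined by means of the charts. A definable open subset of $X$ is again a definable manifold. By a \emph{definable vector bundle} we mean a bundle trivialized over a finite definable open cover, with definable analytic transition matrices. The bundles $\wedge^kT^*X$ are examples.

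Let $\Omega^*(X)$ be the algebra of smooth forms, and let $\Omega^*_\con(X)$ be the subalgebra of forms which are analytic and constructible. It is stable under $d$; see \cite{K25} or Remark \ref{rem:derivative}. This is the complex denoted by $\Omega^\bullet_{\con(\omega)}(X)$ in \cite{HKO}.

Let $\cV$ be a local system of finite dimensional real vector spaces on $X$. By Lemma \ref{lem:cover} below, $X$ has a finite cover by contractible definable open sets. Their intersections have finitely many components, each of which is definable. Hence flat frames make $\cV$ into a definable vector bundle, and we obtain complexes $\Omega^*_\con(X;\cV)\subset\Omega^*(X;\cV)$.

\begin{thm}\label{thm:main}
For every definable manifold $X$ and every such local system $\cV$, the inclusion
\[
\Omega^*_\con(X;\cV)\longrightarrow\Omega^*(X;\cV)
\]
is a quasi-isomorphism.
\end{thm}

\begin{cor}\label{cor:deRham}
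{\rm (i)} Integration over smooth simplices induces an isomorphism of algebras $H^*(\Omega^*_\con(X))\cong H^*_{\mathrm{sing}}(X;\R)$. Moreover, $\Omega^*_\con(X)$ is a commutative model of $X$ over $\R$ in the sense of Sullivan \cite{Su}.

{\rm (ii)} If $\omega$ is a smooth form and $d\omega\in\Omega^*_\con(X)$, then $\omega$ is the sum of an element of $\Omega^*_\con(X)$ and an exact smooth form.
\end{cor}

There is also a non-abelian consequence. Let $N$ be the group of real upper unitriangular matrices of a given size, and let $\mathfrak n$ be its Lie algebra. A form $\omega\in\Omega^1(X)\otimes\mathfrak n$ is \emph{flat} if $d\omega+\omega\wedge\omega=0$. A map $g:X\to N$ acts on flat forms by the gauge transformation $\omega^g=g^{-1}\omega g+g^{-1}dg$.

\begin{cor}\label{cor:RH}
Suppose that $X$ is connected. Then monodromy gives a bijection from the set of flat forms in $\Omega^1_\con(X)\otimes\mathfrak n$, modulo analytic constructible gauge transformations, onto $\operatorname{Hom}(\pi_1(X),N)/N$.
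\end{cor}

In particular, the matrix coefficients of every unipotent representation of $\pi_1(X)$ are sums of Chen's iterated integrals \cite{Ch} of analytic constructible $1$-forms.

These results depend on our second main theorem. For a definable vector bundle $E$, let $\cO_E(U)$ be the space of analytic constructible sections over $U$. Then $\cO_E$ is a sheaf on the \emph{definable site} of $X$, whose objects are the definable open sets and whose coverings are the finite ones.

\begin{thm}\label{thm:MV}
Let $E$ be a definable vector bundle over a definable manifold $X$. For all definable open subsets $U$ and $V$ of $X$, the sequence
\[
0\to\cO_E(U\cup V)\to\cO_E(U)\oplus\cO_E(V)\to\cO_E(U\cap V)\to0
\]
is exact. Moreover, $H^k(X,\cO_E)=0$ on the definable site for all $k\geq1$.
\end{thm}

\begin{rem}
Let $\phi$ be a definable analytic diffeomorphism of a non-compact definable manifold $M$. Its mapping torus is a definable manifold with no evident analytic definable embedding. Theorem \ref{thm:main} and the Wang sequence show that every $\phi$-invariant class in $H^*(M;\R)$ is represented by a closed analytic form on $M\times\R$ which is invariant under $(x,t)\mapsto(\phi(x),t+1)$ and constructible over each bounded interval. Averaging over the infinite cyclic group would give no control of constructibility.
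\end{rem}

Section \ref{sect:prelim} treats holomorphic extensions and solves the Cousin problem for open subsets of $\R^n$. In Section \ref{sect:proofs} we deduce Theorem \ref{thm:main} and its corollaries from Theorem \ref{thm:MV}. The latter is proved in Section \ref{sect:global}, independently of Section \ref{sect:proofs}. The results from tame geometry which we quote are listed in the Appendix as (A1)--(A6).

\section{Preliminaries}\label{sect:prelim}

For a definable open set $W\subset\R^n$, let $\cO(W)$ be the algebra of complex valued analytic constructible functions on $W$. For an open subset $O$ of a Euclidean space, $\delta_O(z)$ denotes the distance from $z$ to the complement of $O$. We write $A^\circ$ for the interior of a set $A$ and $1_A$ for its characteristic function.

Constructibility is preserved by precomposition with a definable map and by extension by zero. It can be checked on the members of a finite definable cover. We use these facts without comment.

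\subsection{Complexification of constructible functions}

\begin{lem}\label{lem:support}
The support of a constructible function $f$ on a definable set is definable.
\end{lem}

\begin{proof}
By (A2), the domain is a finite union of connected definable analytic submanifolds on each of which $f$ is analytic. On each of them, the set $\{f\neq0\}$ is either empty or dense. The support is the closure of the union of those of the second kind.
\end{proof}

\begin{lem}\label{lem:integrable}
Let $O$ be a bounded definable open set.

{\rm (i)} The pointwise partial derivatives of a bounded constructible function on $O$, which exist almost everywhere, are integrable.

{\rm (ii)} For every constructible function $f$ on $O$, there is $\alpha>0$ such that $|f|^\alpha$ is integrable.
\end{lem}

\begin{proof}
(i) We may assume that the function $f$ is real valued. It is definable in an o-minimal structure by (A2). Hence there is an integer $b$ such that the trace of $O$ on any line parallel to the $j$th axis is, up to finitely many points, a union of at most $b$ intervals on which $f$ is monotone and of class $C^1$. The integral of $|\partial_jf|$ over such a line is at most $2b\sup|f|$. Now apply Fubini's theorem.

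(ii) Since $|\log s|\leq s+1/s$, we have $|f|\leq h$ for a definable function $h$. After removing a closed nowhere dense definable set from $O$, we may assume that $h$ is continuous. The maximum of $h$ on the compact set $\{\delta_O\geq s\}$ is a definable function of $s$. By (A2), it follows that $h\leq C\delta_O^{-M}$ for some $C,M>0$. Since $|\nabla\delta_O|=1$ almost everywhere on $O$, assertion (i) for $\delta_O^{1/2}$ shows that $\delta_O^{-1/2}$ is integrable. Take $\alpha=1/(2M)$.
\end{proof}

The next lemma performs analytic continuation in one variable, uniformly in parameters.

\begin{lem}\label{lem:onevariable}
Let $P$ be a definable set and $g:P\times\R\to\C$ a constructible function. There exist $L>2$ and a constructible function $\widehat g$ on $P\times\{t\in\C:|t|<2\}$ with the following properties for every $p\in P$.

{\rm (i)} The function $\widehat g(p,\cdot)$ is holomorphic.

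{\rm (ii)} If $g(p,\cdot)|_{(-L,L)}$ extends to a holomorphic function on $\{|t|<L\}$, then $\widehat g(p,\cdot)$ is the restriction of this extension.
\end{lem}

\begin{proof}
Write $g$ as a polynomial in finitely many definable functions $h_j$ and in the logarithms of those which are positive. Apply the preparation theorem (A4). On each cell $C$ whose fibres over $P$ are open intervals, we have
\[
h_j=a_j(p)\,|t-\xi(p)|^{r_j}\,U_j(\psi(p,t)),\qquad \psi_k(p,t)=c_k(p)\,|t-\xi(p)|^{s_k}.
\]
Let $M$ be a bound for all the $|\psi_k|$ on all these cells. Choose $\e>0$ so small that, for every such cell, the functions $U_j$ and $\log U_j$ extend holomorphically beyond the closed complex $\e$-neighborhood of $\overline{\psi(C)}$. The extensions are definable on that compact neighborhood.

For $p\in P$, let $Z_p\subset\R$ consist of the end points of the fibres over $p$ and of the centers $\xi(p)$ of the cells over $p$. Its cardinality is bounded by an integer $b$ independent of $p$. Fix a number $\kappa>2e^4$, to be taken large below. The $b+1$ intervals
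\[
[\rho/\kappa,\rho\kappa],\qquad \rho=\kappa^3,\kappa^6,\dots,\kappa^{3b+3},
\]
are disjoint. So one of them contains the absolute value of no element of $Z_p$. After a finite definable partition of $P$, we may assume that the same $\rho$ works for all $p$ and that $P\times[\rho/\kappa,\rho\kappa]$ lies in one cell $C$. We may also assume that one of the following holds on all of $P$:
\[
\text{(a)}\ \ |\xi(p)|<\rho/\kappa,\qquad\qquad\text{(b)}\ \ |\xi(p)|>\rho\kappa.
\]

Put $t=\rho e^\zeta$ for $\zeta\in\C$ with $|\zeta|<4$. Using the principal branch of the logarithm, define
\[
\ell(p,\zeta)=
\begin{cases}
\log\rho+\zeta+\Log(1-\xi(p)/t)&\text{in case (a)},\\
\log|\xi(p)|+\Log(1-t/\xi(p))&\text{in case (b)}.
\end{cases}
\]
This function is constructible and holomorphic in $\zeta$, and it equals $\log|t-\xi(p)|$ for real $\zeta$. For rational $s$, the function $e^{s\ell}$ is definable. Put $\Psi_k=c_ke^{s_k\ell}$.

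We claim that $|\Psi(p,\zeta)-\psi(p,\rho)|<\e$ if $\kappa$ is large enough in terms of $M$, $\e$ and the exponents. Observe that $\psi(p,\rho)=\Psi(p,0)$. In case (b) we have $\ell(p,\zeta)-\ell(p,0)=O(1/\kappa)$, which gives the claim. In case (a), the components with $s_k=0$ do not depend on $\zeta$. If $s_k>0$, we use the bound $|\psi_k|\leq M$ at the point $\rho\kappa$, whose distance from $\xi(p)$ is at least $\rho\kappa/2$. If $s_k<0$, we use it at the point $\rho/\kappa$, whose distance from $\xi(p)$ is at most $2\rho/\kappa$. In both cases
\[
|c_k(p)|\,\rho^{s_k}\leq M(2/\kappa)^{|s_k|}.
\]
Since $|\ell-\log\rho|\leq5$, we obtain $\Psi_k=O(\kappa^{-|s_k|})$ uniformly in $(p,\zeta)$. This proves the claim.

We may therefore replace $h_j$ by $a_je^{r_j\ell}U_j(\Psi)$, and $\log h_j$ by $\log a_j+r_j\ell+(\log U_j)(\Psi)$, in the expression for $g$. The result is a constructible function $G(p,\zeta)$ which is holomorphic for $|\zeta|<4$ and equals $g(p,\rho e^\zeta)$ for real $\zeta$. Set $L=\kappa^{3b+4}$ and
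\[
\widehat g(p,t)=\frac1{2\pi}\int_{-\pi}^{\pi}G(p,\ii s)\,\frac{\rho e^{\ii s}}{\rho e^{\ii s}-t}\,ds .
\]
This function is constructible by (A1) and satisfies (i). If $H$ is an extension as in (ii), then $G(p,\zeta)=H(\rho e^\zeta)$ by the identity theorem. Cauchy's formula now gives (ii).
\end{proof}

\begin{prop}\label{prop:complexification}
Let $W\subset\R^n$ be a bounded definable open set and $f\in\cO(W)$. Then $f$ extends to a constructible holomorphic function $F$ on a bounded definable open set $O\subset\C^n$ with $O\cap\R^n=W$. Moreover, there are $C>0$ and a positive integer $M$ such that $|F|\leq C\delta_O^{-M}$ on $O$.
\end{prop}

\begin{proof}
Extend $f$ by zero to $\R^n$. Apply Lemma \ref{lem:onevariable} to $g(x,y,t)=f(x+ty)$, where $x,y\in\R^n$, and put $F(x+\ii y)=\widehat g(x,y,\ii)$. This is a constructible function on $\C^n$. By (ii) of the lemma, it coincides near each point of $W$ with the local holomorphic extension of $f$.

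We need a \emph{definable} neighborhood of $W$ on which $F$ is holomorphic. Apply the lemma again, to $h(z,v,t)=F(z+tv)$ with $z,v\in\C^n$. The constructible function
\[
D(z,v,t)=F(z+tv)-\widehat h(z,v,t)\qquad(t\in\C,\ |t|<2)
\]
vanishes near $(x,0,0)$ for every $x\in W$. Let $O$ be the set of points $z$ such that $\operatorname{Re}z\in W$, $|\operatorname{Im}z|<1$ and $D$ vanishes near $(z,0,0)$. It is open, and it is definable by Lemma \ref{lem:support}. For $z\in O$ and small $v$, the function $t\mapsto F(z+tv)$ is holomorphic near $0$. Thus $F$ is separately holomorphic on $O$, and hence holomorphic by Hartogs' theorem.

By Lemma \ref{lem:integrable} (ii), some power $|F|^\alpha$ is integrable on $O$. This function is subharmonic. The mean value inequality on the ball of radius $\delta_O(z)$ about $z$ yields $|F(z)|^\alpha\leq C'\delta_O(z)^{-2n}$. Since $\delta_O$ is bounded, the estimate follows.
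\end{proof}

\begin{rem}\label{rem:derivative}
Cauchy's formula on circles of radius $\delta_O(x)/2$, together with (A1), shows that the partial derivatives of $f$ lie in $\cO(W)$. This is a special case of \cite{K25}.
\end{rem}

\subsection{The Cousin problem in a Euclidean space}

Let $\mu=(\mu_1,\dots,\mu_n)$ be an integrable constructible function on $\C^n$ with compact support. For $x\in\R^n\setminus\operatorname{supp}\mu$, we put
\begin{equation}\label{eq:potential}
P\mu(x)=\frac{(n-1)!}{\pi^n}\sum_{j=1}^n\int_{\C^n}
\frac{x_j-\overline w_j}{\bigl(\sum_k(x_k-w_k)(x_k-\overline w_k)\bigr)^n}\,\mu_j(w)\,dV(w).
\end{equation}
The kernel is rational in $x$, and its denominator equals $|x-w|^{2n}$ for real $x$. Hence $P\mu$ is analytic. It is constructible by (A1).

Suppose that $\mu_j=\partial\varphi/\partial\overline w_j$ for a compactly supported function $\varphi$ in the Sobolev space $W^{1,1}(\C^n)$. The Bochner--Martinelli formula then gives
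\begin{equation}\label{eq:BM}
\varphi(x)=P\mu(x)
\end{equation}
at every real point $x\notin\operatorname{supp}\mu$ near which $\varphi$ is holomorphic. Indeed, if $\Gamma$ is the fundamental solution of the Laplacian, then $\varphi=\sum_j4(\partial\Gamma/\partial z_j)*\mu_j$ almost everywhere, and both sides are continuous near $x$.

\begin{prop}\label{prop:Cousin}
Let $U$ and $V$ be definable open subsets of $\R^n$. Every $f\in\cO(U\cap V)$ can be written as $f=g+h$ with $g\in\cO(U)$ and $h\in\cO(V)$.
\end{prop}

\begin{proof}
Since $\R^n$ is Nash diffeomorphic to a ball, we may assume that $D=U\cup V$ is bounded. By (A5), there are definable sets $A\subset U$ and $B\subset V$, closed in $D$, with $A^\circ\cup B^\circ=D$. It suffices to find $g_0\in\cO(A^\circ)$ and $h_0\in\cO(B^\circ)$ with $f=g_0+h_0$ on $A^\circ\cap B^\circ$. Indeed, $g_0$ then extends to $U$ by $f-h_0$ on $U\cap B^\circ$, and $h_0$ extends to $V$ by $f-g_0$ on $V\cap A^\circ$. Put $K=A\cap B$. We may assume that $K$ is not empty.

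We first reduce to the case where $f$ is bounded on $K$. Take $F$, $O$ and $M$ as in Proposition \ref{prop:complexification}. The continuous definable function $\eta=\delta_O+\dist(\cdot,K)$ is positive on $D$. By approximating $\eta/2$ with (A3), we find a definable analytic function $\rho$ on $D$ with $0<\rho<\eta$. Then $\rho^Mf$ is bounded on $K$, and $\rho$ is a unit of $\cO(D)$. So we may replace $f$ by $\rho^Mf$. We choose $F$, $O$ and $M$ anew for this function.

By Cauchy's inequalities, $|\nabla F|\leq C'\delta_O(x)^{-M-1}$ on the ball of radius $\delta_O(x)/4$ about $x\in K$. Hence, for small $c>0$, the function $F$ is bounded on the definable open set
\[
O'=\bigcup_{x\in K}\{w\in\C^n:|w-x|<c\,\delta_O(x)^{M+1}\}\subset O .
\]
Let $\lambda$ be the continuous function which equals $1$ on $[0,1]$, vanishes on $[2,\infty)$ and is affine in between. Define
\[
\chi(w)=\lambda\bigl(\dist(w,K)/\delta_{O'}(w)\bigr),\qquad\varphi=\chi F
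\]
on $O'$, and extend both functions by zero. Then $\varphi$ is bounded and constructible, has compact support, and equals $F$ near $K$.

A point outside $O'\cup\overline K$ has a neighborhood on which $\chi$ vanishes. Therefore $\varphi$ is locally Lipschitz outside the closed set $\overline K\setminus K$. This set has dimension at most $n-1\leq2n-2$, so almost every line parallel to a real coordinate axis of $\C^n$ misses it. Thus $\varphi$ is absolutely continuous on almost all these lines. By Lemma \ref{lem:integrable} (i), it belongs to $W^{1,1}(\C^n)$.

Put $\mu_j=F\,\partial\chi/\partial\overline w_j$ at the points of $O'$ where $\chi$ is differentiable, and $\mu_j=0$ elsewhere. These functions are constructible, vanish near $K$, and represent $\partial\varphi/\partial\overline w_j$. Let
\[
Z=\{w\in\C^n:\dist(w,A)\geq\dist(w,B)\},\qquad\mu'=1_Z\,\mu,\qquad\mu''=\mu-\mu' .
\]
A point of $A\cap\operatorname{supp}\mu'$ would have distance zero from $B$. It would then lie in $K$, which is impossible. Hence $\operatorname{supp}\mu'$ misses $A$. In the same way, $\operatorname{supp}\mu''$ misses $B$. By \eqref{eq:BM}, the functions $g_0=P\mu'$ and $h_0=P\mu''$ have the required properties.
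\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its corollaries}\label{sect:proofs}

We call a definable open subset $U$ of $X$ \emph{elementary} if a definable analytic chart identifies it with a bounded open subset of $\R^n$ and there is a continuous definable homotopy $H:U\times[0,1]\to U$ from a constant map to the identity.

\begin{lem}\label{lem:cover}
Every definable open subset $U$ of $X$ is a finite union of elementary sets.
\end{lem}

\begin{proof}
We may assume that $U$ is a bounded open subset of $\R^n$. By (A6), there is a definable triangulation of a closed cube containing $U$ such that $U$ is a union of open simplices. The open stars of these simplices cover $U$, and they lie in $U$ because $U$ is open. Each star contracts linearly to the barycenter of its simplex.
\end{proof}

\begin{lem}\label{lem:Poincare}
If $U$ is elementary, then $H^*(\Omega^*_\con(U))=\R$.
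\end{lem}

\begin{proof}
Let $H$ be a homotopy as above, with $H(x,0)=x_0$. Extend it to $U\times\R$ so that it is independent of $t$ for $t\leq0$ and for $t\geq1$. The function $\e(x)=\frac12\min_t\delta_U(H(x,t))$ is positive, continuous and definable. By (A3), there is a definable analytic map $G:U\times\R\to\R^n$ with $|G-H|<\e$. Put
\[
\widetilde H(x,t)=G(x,t)+(1-t)\bigl(x_0-G(x,0)\bigr)+t\bigl(x-G(x,1)\bigr).
\]
For $0\leq t\leq1$ we have $|\widetilde H-H|<2\e$. Hence $\widetilde H$ is a definable analytic homotopy in $U$ from the constant map to the identity. The usual homotopy operator
\[
\omega\longmapsto\int_0^1\iota_{\partial/\partial t}\widetilde H^*\omega\,dt
\]
preserves analyticity, since the interval is compact. It preserves constructibility by (A1).
\end{proof}

The following descent argument is standard; compare \cite{BG}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
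For a definable open set $U$, put
\[
Q^*(U)=\Omega^*(U;\cV)/\Omega^*_\con(U;\cV).
\]
We have to show that $Q^*(X)$ is acyclic. If $U$ is elementary, then $\cV$ is trivial on $U$, and $Q^*(U)$ is acyclic by Lemma \ref{lem:Poincare}.

Apply Theorem \ref{thm:MV} to the bundles $\wedge^kT^*X\otimes\cV$. Together with the Mayer--Vietoris sequence for smooth forms and the nine lemma, it gives exact sequences
\[
0\to Q^*(U\cup V)\to Q^*(U)\oplus Q^*(V)\to Q^*(U\cap V)\to0 .
\]
Suppose that $H^{k-1}(Q^*(W))=0$ for all definable open sets $W$. This is trivially true for $k=0$. Then $H^k(Q^*(U\cup V))$ injects into $H^k(Q^*(U))\oplus H^k(Q^*(V))$. So the sets $W$ with $H^k(Q^*(W))=0$ are closed under finite unions. By Lemma \ref{lem:cover}, they comprise all definable open sets. Induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deRham}]
For $\cV=\R$, the inclusion in Theorem \ref{thm:main} is a morphism of commutative cochain algebras. Thus (i) follows from the corresponding classical facts for $\Omega^*(X)$. Assertion (ii) restates the acyclicity of $Q^*(X)$.
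\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RH}]
Since $N$ is contractible, monodromy identifies smooth flat forms modulo smooth gauge transformations with $\operatorname{Hom}(\pi_1(X),N)/N$.

Let $\omega=(\omega_{ij})$ be a smooth flat form whose entries with $j-i<k$ lie in $\Omega^1_\con(X)$. For $j-i=k$ we have $d\omega_{ij}=-\sum_l\omega_{il}\wedge\omega_{lj}\in\Omega^2_\con(X)$. By Corollary \ref{cor:deRham} (ii), there are smooth functions $f_{ij}$ with $\omega_{ij}+df_{ij}\in\Omega^1_\con(X)$. Let $g$ be the sum of the identity matrix and the matrix with these entries $f_{ij}$. Then the entries of $\omega^g$ with $j-i\leq k$ lie in $\Omega^1_\con(X)$. Induction on $k$ proves surjectivity.

Suppose next that $\omega$ and $\omega'=\omega^g$ are analytic and constructible, where $g$ is smooth. The equation $dg=g\omega'-\omega g$ expresses $dg_{ij}$ through $\omega$, $\omega'$ and the entries $g_{ab}$ with $b-a<j-i$. By induction and Corollary \ref{cor:deRham} (ii) in degree zero, all entries of $g$ lie in $\Omega^0_\con(X)$. This proves injectivity.
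\end{proof}

\section{The Cousin problem on a definable manifold}\label{sect:global}

Let $E$ be a definable vector bundle of rank $l$ over a definable manifold $X$ of dimension $n$. We replace $E$ by its complexification; the real statements follow by taking real parts.

Let $\cF_E$ be the sheaf of all constructible sections of $E$, continuous or not, on the definable site. A section of the quotient sheaf $\cS=\cF_E/\cO_E$ is called a \emph{singularity}. Explicitly, a singularity is given by a finite definable open cover and by constructible sections on its members whose differences on the overlaps are analytic. A constructible section $u$ determines a singularity $[u]$, which vanishes if and only if $u$ is analytic. Singularities of the form $[u]$ are called \emph{principal}.

\begin{thm}\label{thm:principal}
Every singularity on $X$ is principal.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:MV}]
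In the first assertion, only surjectivity needs proof. Let $f\in\cO_E(U\cap V)$, and let $\overline f$ be its extension by zero to $U$. The singularities $[\overline f]$ on $U$ and $0$ on $V$ agree on $U\cap V$. By Theorem \ref{thm:principal} for the manifold $U\cup V$, they are the restrictions of a principal singularity $[u]$. Then $\overline f-u\in\cO_E(U)$ and $u|_V\in\cO_E(V)$, and the sum of these sections is $f$.

Consequently, the Mayer--Vietoris sequence of sheaf cohomology shows that $H^1(U\cup V,\cO_E)$ injects into $H^1(U,\cO_E)\oplus H^1(V,\cO_E)$. A class of positive degree vanishes on the members of some finite cover. Hence $H^1(W,\cO_E)=0$ for every definable open set $W$. This gives the same injectivity in degree two, and we continue by induction on the degree.
\end{proof}

It remains to prove Theorem \ref{thm:principal}. We shall need singularities which depend on a parameter $\theta$. Let $\Lambda\subset\R^k$ be a bounded open box, and let $\Lambda'$ be an open box with $\overline{\Lambda'}\subset\Lambda$. The case $k=0$, in which both are points, is allowed. We pull $E$ back to $X\times\Lambda$. For $W\subset X$, the words ``over $W$'' refer to $W\times\Lambda$ or $W\times\Lambda'$.

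Put $m=n+1$. Let $\Delta(s)\subset\C^m$ be the open polydisc of radius $s$ centered at $c=(0,\dots,0,R)$. We fix $R$ so large that
\begin{equation}\label{eq:R}
\sum_{j=1}^m(z_j-w_j)(z_j-\overline w_j)\neq0\qquad\text{for }z\in\overline{\Delta(5)}\text{ and }|w|\leq3 .
\end{equation}
This is possible because the sum equals $R^2+O(R)$. In particular, the real points of $\Delta(5)$ have norm greater than $3$. Let $I$ be the real cube $\Delta(1)\cap\R^m$. We say that $a\in\cO(I\times\Lambda')$ is \emph{wide} if it extends to an analytic function on $\Delta(5)\times\Lambda'$ which is holomorphic in the first variable.

\begin{lem}\label{lem:wide}
For every $g\in\cO(\{y\in\R^m:|y|>1\}\times\Lambda)$, there is $b\in\cO(\R^m\times\Lambda')$ such that the restriction of $g-b$ to $I\times\Lambda'$ is wide.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sphere $\{y\in\R^m:|y|=2\}$. By compactness, there is $0<\e<1$ such that $g$ extends holomorphically from a neighborhood of $\Sigma\times\overline{\Lambda'}$ to a function $G$ on a neighborhood of
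\[
\{w\in\C^m:\dist(w,\Sigma)\leq\e\}\times\overline{\Lambda'} .
\]
The function $G$ is definable on this compact set. Let $\chi(w)$ be a definable Lipschitz function which equals $1$ near $\Sigma$ and vanishes where $\dist(w,\Sigma)\geq\e$. Put
\[
\mu_j(w,\theta)=G(w,\theta)\,\frac{\partial\chi}{\partial\overline w_j}(w),\qquad
\mu'=1_{\{|\operatorname{Re}w|\leq2\}}\,\mu,\qquad\mu''=\mu-\mu' ,
\]
with the value zero where $\chi$ is not differentiable. Form the potentials \eqref{eq:potential} in the variable $w\in\C^m$.

For small $\e'>0$, the function $P\mu'$ is constructible and analytic in $(y,\theta)$ for $|y|>2-\e'$, and so is $P\mu''$ for $|y|<2+\e'$. By \eqref{eq:BM}, their sum is $g$ on the overlap. Define $b=P\mu''$ for $|y|<2+\e'$ and $b=g-P\mu'$ for $|y|>2-\e'$. Then $g-b=P\mu'$ on $I\times\Lambda'$. Since $\mu'$ is supported in $\{|w|\leq3\}$, formula \eqref{eq:potential} and condition \eqref{eq:R} show that $P\mu'$ is wide.
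\end{proof}

We next choose some data on $X$, independently of any singularity. Cover $X$ by definable charts $U_1,\dots,U_r$ over which $E$ is trivialized. We identify each $U_i$ with an open subset of $\{x\in\R^n:|x|<1/2\}$, and sections over $U_i$ with $\C^l$-valued functions. By applying (A5) twice, we find definable sets $S_i$ and $A_i$, closed in $X$, with
\[
S_i\subset A_i^\circ,\qquad A_i\subset U_i,\qquad X=S_1^\circ\cup\dots\cup S_r^\circ .
\]
The sets $S_i$ and $U_i\setminus A_i^\circ$ are disjoint and closed in $U_i$. So there is a continuous definable function on $U_i$ equal to $0$ on the first and to $R$ on the second. By (A3), we can approximate it within $1/2$ by a definable analytic function $\tau_i$. Put
\[
\Phi_i(x)=(x,\tau_i(x))\in\R^m,\qquad N_i=\Phi_i^{-1}(I)\subset U_i .
\]
Then $|\Phi_i|<1$ on $S_i$. The open set $N_i$ contains $\partial A_i$ and is disjoint from $S_i$. Thus $\Phi_i$ keeps $S_i$ and $\partial A_i$ far apart, even if they approach each other at infinity in $X$.

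For $a_i\in\cO(I\times\Lambda)^l$, we abbreviate $a_i(\Phi_i(x),\theta)$ to $a_i\circ\Phi_i$. The singularity $[1_{A_i}\,a_i\circ\Phi_i]$ over $N_i$ vanishes over $N_i\setminus\partial A_i$. It therefore glues with the zero singularity over $X\setminus\partial A_i$ to a singularity $J_i(a_i)$ on $X\times\Lambda$. For $a=(a_1,\dots,a_r)$, we define the \emph{jump}
\[
J(a)=J_1(a_1)+\dots+J_r(a_r).
\]
It is linear in $a$. The same definition applies with $\Lambda'$ in place of $\Lambda$. For $\cI\subset\{1,\dots,r\}$, let $W_{\cI}$ be the set of points of $X$ which lie in $N_i$ for all $i\in\cI$ and outside $\partial A_i$ for all $i\notin\cI$. These definable open sets cover $X$, and
\begin{equation}\label{eq:local}
J(a)=\Bigl[\,\sum_{i\in\cI}1_{A_i}\,a_i\circ\Phi_i\Bigr]\qquad\text{over }W_{\cI}.
\end{equation}

\begin{lem}\label{lem:decomposition}
{\rm (i)} Every singularity on a definable open subset of $U_i\times\Lambda$ is principal.

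{\rm (ii)} Every singularity on $X\times\Lambda$ is a sum $\sigma_1+\dots+\sigma_r$ in which $\sigma_i$ vanishes over $X\setminus S_i$.
\end{lem}

\begin{proof}
(i) Suppose that a singularity equals $[u]$ on $U$ and $[v]$ on $V$. By Proposition \ref{prop:Cousin}, $u-v=g+h$ with $g\in\cO(U)^l$ and $h\in\cO(V)^l$. Then $u-g$ and $v+h$ glue to a representative on $U\cup V$. Now use induction on the size of the cover.

(ii) Put $O_i=S_1^\circ\cup\dots\cup S_i^\circ$ and $O_0=\emptyset$. Suppose that $\sigma$ vanishes over $O_{i-1}$. Then $\sigma$ over $S_i^\circ$ and the zero singularity over $(U_i\cap O_{i-1})\cup(U_i\setminus S_i)$ agree on the overlap. By (i), the singularity obtained by gluing them is represented by a constructible section $u$. Extend $u$ by zero to $U_i\times\Lambda$. Then $[u]$ vanishes over $U_i\setminus S_i$, so it extends to a singularity $\sigma_i$ on $X\times\Lambda$ which vanishes over $X\setminus S_i$. By construction, $\sigma-\sigma_i$ vanishes over $O_i$. Since $O_r=X$, the assertion follows by induction.
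\end{proof}

\begin{prop}\label{prop:normalform}
The restriction to $X\times\Lambda'$ of any singularity $\sigma$ on $X\times\Lambda$ has the form $[u]+J(a)$, where $u$ is a constructible section on $X\times\Lambda'$ and all components of $a$ are wide.
\end{prop}

\begin{proof}
By Lemma \ref{lem:decomposition}, we may assume that $\sigma$ vanishes over $X\setminus S_i$ and that $\sigma=[v_0]$ over $U_i$. Then $v_0$ is analytic over $U_i\setminus S_i$. Write the points of $\R^m$ as $y=(x,s)$ with $x\in\R^n$, and consider the definable open sets
\[
G_1=(U_i\times\R)\cap\{|y|<1\},\qquad
G_2=\bigl((U_i\setminus S_i)\times\R\bigr)\cup\{|y|>1\}.
\]
Their intersection lies in $(U_i\setminus S_i)\times\R$. By Proposition \ref{prop:Cousin}, there are $g_j\in\cO(G_j\times\Lambda)^l$ such that
\[
v_0(x,\theta)=g_1(y,\theta)+g_2(y,\theta)\qquad\text{on }(G_1\cap G_2)\times\Lambda .
\]
We have $\Phi_i^{-1}(G_1)\supset S_i$ and $\Phi_i^{-1}(G_2)=U_i\setminus S_i$. Hence $v_0-g_1\circ\Phi_i$ over the first set and $g_2\circ\Phi_i$ over the second glue to a constructible section $v_1$ over $U_i$ with $[v_1]=\sigma$.

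Apply Lemma \ref{lem:wide} to the components of $g_2$. We obtain $b\in\cO(\R^m\times\Lambda')^l$ such that $a_i=b-g_2$ is wide. The section $v=v_1-b\circ\Phi_i$ still represents $\sigma$ over $U_i$, and it equals $-a_i\circ\Phi_i$ over $N_i$. Let $u$ be the extension of $1_{A_i}v$ by zero to $X\times\Lambda'$.

We check that $\sigma=[u]+J_i(a_i)$ over the three open sets $A_i^\circ$, $N_i$ and $X\setminus A_i$, which cover $X$. Over $A_i^\circ$, we have $[u]=\sigma$ and $J_i(a_i)=0$. Over $N_i$, we have $\sigma=0$ and $[u]=-J_i(a_i)$. Over $X\setminus A_i$, all three terms vanish.
\end{proof}

Let $\cB$ be the Banach space of bounded holomorphic maps $\Delta(3)\to(\C^l)^r$ with the supremum norm. An element $a\in\cB$ is definable on $I$, so it has a jump $J(a)$ on $X$.

\begin{prop}\label{prop:jumps}
For every $a\in\cB$, the singularity $J(a)$ is principal.
\end{prop}

\begin{proof}
Suppose first that $a$ is a polynomial map. Then $a_i\circ\Phi_i$ is a definable analytic function on all of $U_i$, and the extension of $1_{A_i}\,a_i\circ\Phi_i$ by zero represents $J_i(a_i)$. So $J(a)$ is principal in this case.

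For the general case we apply Proposition \ref{prop:normalform} to the Cauchy kernel. Take $k=m$ and choose the boxes so that $\Lambda'$ contains $\Theta=[0,2\pi]^m$. Put
\[
\zeta(\theta)=c+2(e^{\ii\theta_1},\dots,e^{\ii\theta_m}),\qquad
K(y,\theta)=\frac1{(2\pi)^m}\prod_{j=1}^m\frac{\zeta_j(\theta)-c_j}{\zeta_j(\theta)-y_j}.
\]
The function $K$ is definable and analytic on $I\times\Lambda$. Let $(e_\nu)$ be the standard basis of $(\C^l)^r$ and write $a=\sum_\nu a^\nu e_\nu$. Cauchy's formula reads
\begin{equation}\label{eq:Cauchy}
a(y)=\sum_\nu\int_\Theta K(y,\theta)e_\nu\,a^\nu(\zeta(\theta))\,d\theta\qquad(a\in\cB,\ y\in I).
\end{equation}
By Proposition \ref{prop:normalform}, we can write
\begin{equation}\label{eq:kernel}
J(Ke_\nu)=[u_\nu]+J(b_\nu)\qquad\text{on }X\times\Lambda',
\end{equation}
where $u_\nu$ is constructible and $b_\nu$ is wide. These finitely many kernels are fixed from now on. For $a\in\cB$, define
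\begin{align*}
u_a(x)&=\sum_\nu\int_\Theta u_\nu(x,\theta)\,a^\nu(\zeta(\theta))\,d\theta&&(x\in X),\\
(Ta)(z)&=\sum_\nu\int_\Theta b_\nu(z,\theta)\,a^\nu(\zeta(\theta))\,d\theta&&(z\in\Delta(5)).
\end{align*}

By \eqref{eq:local} and \eqref{eq:kernel}, the section
\[
u_\nu-\sum_{i\in\cI}1_{A_i}\,(Ke_\nu-b_\nu)_i\circ\Phi_i
\]
is analytic on $W_{\cI}\times\Lambda'$. In particular, $u_\nu(x,\cdot)$ is continuous for each $x$, so $u_a$ is well defined. The functions $a^\nu\circ\zeta$ are analytic on $\R^m$, and hence definable on $\Theta$. Therefore $u_a$ is constructible by (A1). Multiply the displayed analytic section by $a^\nu\circ\zeta$, integrate over the compact set $\Theta$ and sum over $\nu$. By \eqref{eq:Cauchy}, we find that
\[
u_a-\sum_{i\in\cI}1_{A_i}\,(a-Ta)_i\circ\Phi_i
\]
is analytic on $W_{\cI}$. In other words,
\begin{equation}\label{eq:relation}
J(a-Ta)=[u_a]\qquad\text{for all }a\in\cB .
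\end{equation}

The maps $b_\nu$ are bounded on $\overline{\Delta(4)}\times\Theta$. Thus $\sup_{\Delta(4)}|Ta|\leq C\|a\|$ with a constant $C$ independent of $a$. Let $T_da$ be $Ta$ minus its Taylor polynomial of degree $d$ at $c$. By Cauchy's inequalities, the linear operator $T_d:\cB\to\cB$ satisfies
\[
\|T_d\|\leq C\sum_{|\alpha|>d}(3/4)^{|\alpha|},
\]
where $\alpha$ runs over multi-indices. For large $d$ the right-hand side is less than $1$, so $1-T_d$ is invertible on $\cB$.

Now let $a\in\cB$ and put $a'=(1-T_d)^{-1}a$. Then $a$ is the sum of $a'-Ta'$ and a polynomial map. By \eqref{eq:relation} and the first paragraph, $J(a)$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
By Proposition \ref{prop:normalform} with $k=0$, every singularity on $X$ has the form $[u]+J(a)$ with $a$ holomorphic on $\Delta(5)$. The restriction of $a$ to $\Delta(3)$ lies in $\cB$, so Proposition \ref{prop:jumps} applies.
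\end{proof}

\section{Appendix: Results from tame geometry}

We state the results quoted in the text. Recall that an analytic function defined near a compact definable set is definable on that set.

\medskip\noindent
(A1) \emph{Integration} \cite[Theorem 1.3]{CM}. Let $f$ be constructible on $P\times\R^k$, and suppose that $f(p,\cdot)$ is integrable for each $p\in P$. Then $p\mapsto\int f(p,y)\,dy$ is constructible.

\medskip\noindent
(A2) \emph{Cell decomposition and growth} \cite{DM94a,DM96}. Given finitely many definable functions on a definable set, there is a finite partition of the set into connected definable analytic submanifolds on which all the functions are analytic. A definable function of $s\in(0,1)$ is $O(s^{-M})$ as $s\to0$, for some $M$. Constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$.

\medskip\noindent
(A3) \emph{Approximation} \cite{VV}. Let $f$ and $\e>0$ be continuous definable functions on a definable open set $U\subset\R^n$. Then there is a definable $C^\infty$ function $g$ on $U$ with $|f-g|<\e$. Such a function is analytic \cite{DM94b}.

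\medskip\noindent
(A4) \emph{Preparation} \cite{Pa,LR}; see also \cite[Section 2]{CM}. Let $h_j$ be finitely many definable functions on $P\times\R$. There is a finite partition of $P\times\R$ into definable cells, whose non-empty fibres over $P$ are either all points or all open intervals, with the following property. On each cell $C$ of the second kind,
\[
h_j(p,t)=a_j(p)\,|t-\xi(p)|^{r_j}\,U_j(\psi(p,t)),\qquad
\psi(p,t)=\bigl(c_k(p)\,|t-\xi(p)|^{s_k}\bigr)_k .
\]
Here $\xi$, $a_j$ and the finitely many $c_k$ are definable, $t\neq\xi(p)$ on $C$, and the exponents are rational. The map $\psi$ is bounded on $C$, and $U_j$ is positive and analytic near $\overline{\psi(C)}$.

\medskip\noindent
(A5) \emph{Shrinking} \cite[Section 1]{HKO}, \cite[Chapters 6 and 10]{vdD}. If $U_1,\dots,U_r$ is a definable open cover of a definable manifold, then there are closed definable subsets $A_i$ of the manifold such that $A_i\subset U_i$ and the interiors $A_i^\circ$ still form a cover.

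\medskip\noindent
(A6) \emph{Triangulation} \cite[Chapter 8]{vdD}. A compact definable set is definably homeomorphic to a finite simplicial complex, in such a way that a prescribed definable subset corresponds to a union of open simplices.

\end{document}
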